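\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rs}{\hat{\mathbb{C}}}
\newcommand{\irr}{\mathrm{HT}_N}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\interior}{int}
\numberwithin{equation}{section}

\begin{document}

\title{Conformal rigidity of irrationally indifferent attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

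\begin{abstract}
For rotation numbers of high type, the post-critical set of a quadratic polynomial with an irrationally indifferent fixed point has one of three topological types. We prove that its conformal geometry is rigid: its germ at the Cremer point, or at any one point on the boundary of the Siegel disk, determines the polynomial. For rational maps, we show that a short arc on the boundary of a Siegel disk of bounded type determines the map up to an algebraic correspondence, and that every local conjugacy between Cremer points is algebraic. In particular, every quadratic Cremer germ has trivial centraliser.

\medskip
\noindent\textsc{R\'esum\'e.}
Nous montrons que le germe de l'ensemble post-critique d'un polyn\^ome quadratique de grand type, au point de Cremer ou en un point du bord du disque de Siegel, d\'etermine le polyn\^ome. Toute conjugaison locale entre points de Cremer de fractions rationnelles est alg\'ebrique, et tout germe quadratique de Cremer a un centralisateur trivial.
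\end{abstract}

\maketitle

\renewcommand{\thethm}{\Alph{thm}}
\section{Introduction}

\subsection{The shape of an attractor}
Let $f$ be a rational map of degree at least two with
\[f(z)=e^{2\pi i\alpha}z+O(z^2),\qquad \alpha\in\R\setminus\mathbb{Q}.\]
Either $f$ is conjugate to a rotation on a maximal domain $\Delta_f\ni 0$, the \textbf{Siegel disk}, or $0$ is a \textbf{Cremer point}. For the quadratic polynomial
\[P_\alpha(z)=e^{2\pi i\alpha}z+z^2\]
the first alternative holds exactly when $\alpha$ is a Brjuno number \cite{Yoc95}. The same is now known for all polynomials \cite{DLZ26}. The closure $\Lambda_\alpha$ of the critical orbit of $P_\alpha$ is called the \textbf{irrationally indifferent attractor}.

Using the renormalisation scheme of Inou and Shishikura, Cheraghi determined the topology of $\Lambda_\alpha$ for $\alpha$ in a class $\irr$ of numbers of \textbf{high type}. These are the numbers whose nearest-integer continued fraction has all entries at least $N$, for a suitable fixed $N$. The two non-trivial models in his result are the sets
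\[\{re^{2\pi i\theta}\mid 1\le r\le 1+R(\theta)\}\qquad\text{and}\qquad\{re^{2\pi i\theta}\mid 0\le r\le R(\theta)\}.\]
Here $R\colon\R/\Z\to[0,1]$ vanishes on a dense set, is positive on a dense set, and equals its upper limit from either side at every point. Their images under homeomorphisms of the plane are called \textbf{one-sided hairy Jordan curves} and \textbf{Cantor bouquets}.

\begin{known}[\cite{Che25}]
For $\alpha\in\irr$, the set $\Lambda_\alpha$ is a Jordan curve, a one-sided hairy Jordan curve, or a Cantor bouquet at $0$. It contains the critical point, and $P_\alpha\colon\Lambda_\alpha\to\Lambda_\alpha$ is a homeomorphism. In the first two cases the Jordan curve is the boundary of the Siegel disk. In the third case $0$ is a Cremer point.
\end{known}

We call the Jordan curve, or the point $0$ in the third case, the \textbf{base} of $\Lambda_\alpha$.

The topology of the attractor thus forgets nearly everything about the map. Its geometry at small scales is also universal. McMullen \cite{McM98} proved asymptotic self-similarity of Siegel disks with quadratic irrational rotation numbers. Dudko, Lim and Lyubich \cite{DLL26} have recently shown that all the limits of renormalisation of the family $P_\alpha$ are determined by their combinatorics. It is natural to ask how much of the map is remembered by the attractor itself.

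For Julia sets, questions of this kind go back to Fatou and Julia, and have been studied by Levin \cite{Lev90}, Dujardin, Favre and Gauthier \cite{DFG23}, and Ji and Xie \cite{JX23}. Those works rely on the expansion of the dynamics. On an attractor the dynamics is invertible, and there are no repelling cycles.

A related question is whether the germ of $f$ at a Cremer point remembers $f$. General Cremer germs can be very flexible: P\'erez-Marco \cite{PM95} built examples with uncountably many symmetries. Avila, Cheraghi and Eliad \cite{ACE22} proved that, for a dense set of $\alpha$, the germ of $P_\alpha$ commutes only with its own iterates. We are not aware of an earlier result covering all Cremer parameters.

\subsection{Statements of the results}
We write $f^n$ for the $n$-th iterate of $f$, and regard rotation numbers as elements of $\R/\Z$ in the statements.

\begin{thm}[the attractor determines the map]\label{T:attractor}
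Let $\alpha,\beta\in\irr$, and let $x$ be a point in the base of $\Lambda_\alpha$. Assume that a conformal map $\phi$, defined near $x$, sends the germ of $\Lambda_\alpha$ at $x$ onto the germ of $\Lambda_\beta$ at $\phi(x)$. Then $\alpha=\beta$, and $\phi$ is an iterate of $P_\alpha$ or a local inverse of an iterate.
\end{thm}

No compatibility between $\phi$ and the dynamics is assumed. In particular, the self-similarity of a quadratic Siegel disk of high type is never exact. The high type condition is used only through the theorem quoted above. The two halves of the proof give more general statements.

For a Siegel disk $\Delta_f$ with rotation number $\alpha$, let $\psi_f\colon\HH\to\Delta_f\setminus\{0\}$ be a universal covering by the upper half-plane satisfying
\[\psi_f(w+1)=\psi_f(w),\qquad f(\psi_f(w))=\psi_f(w+\alpha).\]

\begin{thm}[an arc of a Siegel boundary determines the map]\label{T:siegel}
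Let $f$ and $g$ be rational maps of degree at least two with Siegel disks $\Delta_f$ and $\Delta_g$ bounded by Jordan curves. Let $\phi$ be a conformal map, defined near $x\in\partial\Delta_f$, which sends $\partial\Delta_f$ into $\partial\Delta_g$.
\begin{itemize}
\item[(i)] There are $\kappa>0$ and $b\in\R$ such that $\phi(\psi_f(w))=\psi_g(\kappa w+b)$ near a point of $\psi_f^{-1}(x)$.
\item[(ii)] If $\partial\Delta_f$ contains a critical point of $f$, then $\kappa$ is rational and $\phi$ is algebraic. More precisely, there are $n,m\ge1$ and rational maps $h,A,B$ such that $\phi$ is a branch of $B\circ A^{-1}$ and
\[A\circ h=f^n\circ A,\qquad B\circ h=g^m\circ B.\]
\end{itemize}
\end{thm}

By Zhang's theorem \cite{Zha11}, all the hypotheses on $\Delta_f$ and $\Delta_g$ hold when the rotation numbers are of bounded type. In the quadratic family they hold for almost every rotation number \cite{PZ04}.

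\begin{thm}[invariant sets at a Cremer point]\label{T:cremer}
Let $\alpha$ and $\beta$ be irrational numbers which are not of Brjuno type. Let $X$ and $Y$ be closed nowhere dense sets accumulating at $0$, whose germs at $0$ are preserved by $P_\alpha$ and $P_\beta$ respectively. If a conformal germ $\phi$ fixing $0$ sends the germ of $X$ onto the germ of $Y$, then $\alpha=\beta$ and $\phi=P_\alpha^{j}$ for some $j\in\Z$.
\end{thm}

This applies to the Julia set, to the hedgehogs of P\'erez-Marco \cite{PM97}, and to the Mother Hedgehog of Dudko and Lyubich \cite{DL22}. The passage from local to global in the above theorems rests on the next statement.

\begin{thm}[conjugacies are algebraic]\label{T:conjugacy}
Let $f$ and $g$ be rational maps of degree at least two with indifferent fixed points at $0$, and let $\phi$ be a conformal germ fixing $0$ with $\phi\circ f=g\circ\phi$. Assume that $0$ is a Cremer or parabolic point of $f$, or more generally that $\phi$ can be continued analytically to some point of the Julia set of $f$. Then there are rational maps $h,A,B$ such that $\phi$ is a branch of $B\circ A^{-1}$ and
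\[A\circ h=f\circ A,\qquad B\circ h=g\circ B.\]
In particular, $\deg f=\deg g$.
\end{thm}

\begin{cor}[centralisers]\label{C:centraliser}
Let $f$ be a polynomial with a Cremer point at $0$. The iterates of $f$ form a subgroup of finite index in the group of conformal germs which fix $0$ and commute with $f$. If $f$ is quadratic, they form the whole group.
\end{cor}

\begin{cor}[divergence of formal conjugacies]\label{C:formal}
Let $f$ and $g$ be polynomials of degree at least two which fix $0$ with the same non-Brjuno irrational rotation number. An invertible formal power series conjugating $f$ to $g$ converges only if it is algebraic. If $\deg f\ne\deg g$, it diverges.
\end{cor}

These results have clear limits. Theorem~\ref{T:attractor} says nothing about points on the hairs. Theorem~\ref{T:siegel} assumes that the boundaries are Jordan curves. We do not treat transcendental maps, and we obtain no information on the area of Julia sets.

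\subsection{Methodology}
No renormalisation is used. Theorem~\ref{T:conjugacy} comes from continuing the graph of $\phi$ to a Riemann surface on which the dynamics acts. This construction is due to Inou \cite{Ino11}, who used it for polynomial-like restrictions; see also Buff and Epstein \cite{BE07}. We observe that an indifferent point forces this surface to be non-hyperbolic as soon as it lies over a point of the Julia set. Known results on functional equations then apply, so Theorem~\ref{T:conjugacy} is a short step from Inou's work.

Theorem~\ref{T:cremer} combines this with an argument in Fatou coordinates of the kind introduced by Shcherbakov and Nakai \cite{Nak94}. It is close in spirit to P\'erez-Marco's observation that germs with a common hedgehog commute.

The main new argument is in Section~\ref{S:siegel}, where we show that every local conformal symmetry of a Siegel boundary is affine in the linearising coordinate. A symmetry which is not affine, combined with the rotation, generates an expanding system on the boundary. It also generates hyperbolic fixed points with multipliers arbitrarily close to $1$. Near such fixed points the boundary is almost flat. The expanding system spreads the flatness, and the boundary is forced to be analytic, which is impossible. The distortion is measured by the Schwarzian derivative and controlled by area, a device we borrow from Graczyk and \'Swi\k{a}tek \cite{GS03}. It allows us to work without any a priori bounds on the geometry of the curve.

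\setcounter{tocdepth}{1}
\tableofcontents

\renewcommand{\thethm}{\thesection.\arabic{thm}}
\numberwithin{thm}{section}

\section{Continuation of conjugacies}\label{S:continuation}
In this section we show that a recurrent conjugacy which reaches the Julia set is algebraic. We use the following standard fact several times. No subsequence of the iterates of a rational map converges uniformly near a point of the Julia set, because repelling cycles are dense there.

\subsection{The Riemann surface of a graph}
Consider the set of all germs of irreducible analytic curves in $\rs\times\rs$. Each germ has an injective parametrisation by a disk. These parametrisations are the charts of a (disconnected) Riemann surface, which is Hausdorff by the identity theorem. The two coordinates of $\rs\times\rs$ define holomorphic maps $A$ and $B$ from this surface to $\rs$.

For a conformal map $\phi$ defined on a domain in $\rs$, let $S_\phi$ be the component which contains the germs of the graph of $\phi$. The maps $A,B\colon S_\phi\to\rs$ are non-constant, and $\phi$ is a branch of $B\circ A^{-1}$. If the graph lies in an algebraic curve, then $S_\phi$ is the normalisation of an irreducible projective curve, and hence is compact.

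Let $f$ and $g$ be non-constant rational maps, and $n,m\ge1$. The product map $(f^n,g^m)$ is finite, so it acts holomorphically on germs of irreducible curves. If $\phi\circ f^n=g^m\circ\phi$ near some point, this action sends a point of $S_\phi$ into $S_\phi$. It therefore restricts to a holomorphic map
\begin{equation}\label{E:lift}
h\colon S_\phi\to S_\phi,\qquad A\circ h=f^n\circ A,\quad B\circ h=g^m\circ B.
\end{equation}

\subsection{Recurrence and algebraicity}
We need two known results. Clunie \cite{Clu70} proved that if $A$ is a transcendental meromorphic function on $\C$ and $h$ is a transcendental entire function, then the Nevanlinna characteristic satisfies
\[\limsup_{r\to\infty}T(r,A\circ h)/T(r,A)=\infty.\]
Eremenko \cite{Ere90} proved that if $A\circ h=f\circ A$, where $A$ is transcendental meromorphic on $\C$, $h$ is a polynomial of degree at least two and $f$ is rational, then $f$ is a Latt\`es map. Another proof is given in \cite{BE07}.

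\begin{lem}\label{L:functional}
Let $f$ be a rational map of degree at least two with an indifferent fixed point. If $A\circ h=f\circ A$, where $h$ is entire and not affine, and $A$ is non-constant and meromorphic on $\C$, then $A$ is rational.
\end{lem}

\begin{proof}
Suppose that $A$ is transcendental. Since $T(r,f\circ A)=\deg f\cdot T(r,A)+O(1)$, Clunie's theorem shows that $h$ is a polynomial. Then $f$ is a Latt\`es map. But all cycles of a Latt\`es map are repelling.
\end{proof}

\begin{propo}\label{P:algebraic}
Let $f$ and $g$ be rational maps of degree at least two, each with an indifferent fixed point. Let $\phi$ be conformal near $z_0$. Assume that there are positive integers $m_k$ and $n_k\to\infty$ such that
\[f^{n_k}(z_0)\to z_0,\qquad (f^{n_k})'(z_0)\to1,\qquad \phi\circ f^{n_k}=g^{m_k}\circ\phi\ \text{ near }z_0.\]
If $A(S_\phi)$ meets the Julia set of $f$, then $S_\phi$ is the Riemann sphere.
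\end{propo}

\begin{proof}
Let $h_k$ be the maps in \eqref{E:lift}, and let $s_0\in S_\phi$ be the germ of the graph over $z_0$. In the chart given by $A$ we have $h_k(s_0)\to s_0$ and $h_k'(s_0)\to1$.

No subsequence of $(h_k)$ converges locally uniformly on $S_\phi$. Indeed, $A$ is open and the Julia set is perfect, so $A$ is locally injective at some point over the Julia set. There $f^{n_k}=A\circ h_k\circ A^{-1}$ would converge.

If $S_\phi$ were hyperbolic, the maps $h_k$ would not increase hyperbolic distances. As $h_k(s_0)\to s_0$, they would have a convergent subsequence. Thus $S_\phi$ is not hyperbolic.

Suppose that the universal cover of $S_\phi$ is $\C$. Choose a lift $\tilde s_0$ of $s_0$, and lifts $\tilde h_k\colon\C\to\C$ with $\tilde h_k(\tilde s_0)\to\tilde s_0$. Then $\tilde h_k'(\tilde s_0)\to1$. If all $\tilde h_k$ were affine, they would converge to the identity. So one of them is not affine, and by Lemma~\ref{L:functional} the lifts of $A$ and $B$ to $\C$ are rational functions. In particular they have finite degree, so the deck group is trivial and $S_\phi=\C$. On the other hand, the graph of $\phi$ now lies in an algebraic curve, so $S_\phi$ is compact. This contradiction leaves only the sphere.
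\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conjugacy}]
Apply Proposition~\ref{P:algebraic} with $z_0=0$ and with $n_k=m_k$ chosen so that $f'(0)^{n_k}\to1$. Cremer and parabolic points belong to the Julia set, so in all cases $A(S_\phi)$ meets it. Thus $S_\phi$ is the sphere. The maps in \eqref{E:lift}, with $n=m=1$, are then rational, and $\deg f=\deg h=\deg g$.
\end{proof}

\subsection{Algebraic symmetries of polynomials}
Let $f$ be a polynomial of degree $d\ge2$ which is not affinely conjugate to $z^d$ or to plus or minus a Chebyshev polynomial. Medvedev and Scanlon \cite[Theorem~6.24]{MS14} proved that an irreducible algebraic curve in $\C^2$ which is invariant under $(f,f)$, and is neither horizontal nor vertical, has the form $y=u(x)$ or $x=u(y)$ for a polynomial $u$. Ritt \cite{Rit23} proved that a polynomial of degree at least two which commutes with $f$ has a common iterate with $f$. Both results apply when $f$ has an indifferent fixed point.

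\begin{propo}\label{P:symmetries}
Let $f$ be a polynomial of degree $d\ge2$ with an irrationally indifferent fixed point at $0$. Let $Z$ be the group of algebraic conformal germs which fix $0$ and commute with $f$. Then $\{f^j\}_{j\in\Z}$ has finite index in $Z$, and equals $Z$ when $d=2$.
\end{propo}

\begin{proof}
The map $f$ is formally linearisable, so a germ commuting with $f$ is determined by its derivative at $0$. Hence $Z$ is abelian.

The Zariski closure of the graph of $\sigma\in Z$ is invariant under $(f,f)$. Therefore $\sigma=u^{\pm1}$, where $u$ is a polynomial fixing $0$ and commuting with $f$. Put $\chi(\sigma)=(\deg u)^{\pm1}$. Since $Z$ is abelian, any relation among its elements can be rearranged into an equality between compositions of polynomials. Comparing degrees, we see that $\chi$ is a homomorphism.

Write $d=d_0^{\,e}$, where $d_0$ is not a perfect power. By Ritt's theorem, $\chi$ takes values in $\{d_0^{\,j}\}_{j\in\Z}$. Its kernel consists of linear maps $z\mapsto az$ commuting with $f$, and these satisfy $a^{d-1}=1$. As $\chi(f)=d$, both claims follow.
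\end{proof}

\begin{proof}[Proofs of Corollaries \ref{C:centraliser} and \ref{C:formal}]
The first corollary follows from Theorem~\ref{T:conjugacy} with $g=f$, and Proposition~\ref{P:symmetries}. For the second, Dudko, Luo and Zhang \cite{DLZ26} proved that an irrationally indifferent fixed point of a polynomial is a Cremer point whenever the rotation number is not of Brjuno type. So Theorem~\ref{T:conjugacy} applies.
\end{proof}

\section{Invariant sets at a Cremer point}\label{S:cremer}
In this section we prove Theorem~\ref{T:cremer}. The first step holds for arbitrary germs.

\begin{lem}\label{L:abelian}
Let $X\subset\C$ be a closed nowhere dense set accumulating at $0$. Let $G$ be the group of conformal germs which fix $0$ and preserve the germ of $X$. If $G$ contains a germ $f$ with an irrationally indifferent fixed point, then $G$ is abelian.
\end{lem}

\begin{proof}
Otherwise, $G$ contains a non-trivial commutator
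\[p(z)=z+az^{k+1}+\cdots,\qquad a\neq0.\]
Let $T$ be the set of $\tau\in\C$ such that $G$ contains a germ $\gamma_\tau(z)=z+\tau az^{k+1}+\cdots$. This is an additive group. Conjugating $p$ by the iterates of $f$ shows that $T$ contains $f'(0)^{jk}$ for all $j\in\Z$. These numbers are dense in the unit circle, so $T$ is dense in $\C$.

The attracting and repelling petals of $p$ cover a punctured neighbourhood of $0$. After replacing $p$ by $p^{-1}$ if necessary, $X$ therefore contains a non-constant orbit of $p$ converging to $0$. Use a Fatou coordinate $w$ on the corresponding petal, so that $p(w)=w+1$. Since $dw/dz\sim1/(az^{k+1})$, we have
\[\gamma_\tau(w)=w+\tau+o(1)\]
as $\Re w\to+\infty$ with $\Im w$ bounded.

Choose a point $w_0$ on the above orbit, so far along that the half-strip
\[\{w\mid \Re(w-w_0)>-2,\ |\Im(w-w_0)|<2\}\]
lies in the petal and in a neighbourhood of $0$ where $p$ and $p^{-1}$ preserve $X$. Let $\tau\in T$ with $|\tau|<1$. For large $n$, the point $\gamma_\tau(w_0+n)$ belongs to $X$, and so does
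\[p^{-n}(\gamma_\tau(w_0+n))=w_0+\tau+o(1).\]
As $X$ is closed, it contains $w_0+\tau$. Hence $X$ contains a disk, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cremer}]
The germs $\phi\circ P_\alpha\circ\phi^{-1}$ and $P_\beta$ both preserve the germ of $Y$. By Lemma~\ref{L:abelian} they commute. By Corollary~\ref{C:centraliser},
\[\phi\circ P_\alpha\circ\phi^{-1}=P_\beta^{\,j}\]
for some $j\in\Z$. By symmetry, $\phi^{-1}\circ P_\beta\circ\phi=P_\alpha^{\,l}$ for some $l\in\Z$. Then $jl=1$, so $j=\pm1$.

By a theorem of Yoccoz \cite{Yoc95}, every punctured neighbourhood of $0$ contains a cycle of $P_\alpha$. A quadratic polynomial has at most one non-repelling cycle in $\C$, so these cycles are repelling. If $j=-1$, then $\phi$ sends them to attracting cycles of $P_\beta$, which is impossible for the same reason. Thus $j=1$. Comparing multipliers gives $\alpha=\beta$. Finally, $\phi$ commutes with $P_\alpha$, and is an iterate by Corollary~\ref{C:centraliser}.
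\end{proof}

\section{Symmetries of the boundary of a Siegel disk}\label{S:siegel}
In this section $f$ is a rational map of degree at least two, with a Siegel disk $\Delta$ of rotation number $\alpha$ bounded by a Jordan curve $\Gamma$. We choose coordinates so that $\overline\Delta\subset\C$. The covering $\psi=\psi_f$ extends continuously to $\overline{\HH}$, and induces a homeomorphism from $\R/\Z$ onto $\Gamma$.

\begin{lem}\label{L:not-analytic}
The map $\psi$ does not extend holomorphically across any interval of $\R$.
\end{lem}

\begin{proof}
Suppose that it does. Finitely many forward translates of the interval by $\alpha$ cover $\R/\Z$. So the relation $\psi(w+n\alpha)=f^n(\psi(w))$ extends $\psi$ meromorphically to a half-plane $\{\Im w>-\eps\}$. The iterates of $f$ are then normal near $\Gamma$. But $\Gamma$ lies in the Julia set.
\end{proof}

\subsection{Admissible and regular germs}

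\begin{defn}
Let $\Theta$ be the germ at $x\in\R$ of an increasing real-analytic diffeomorphism. We call $\Theta$ \textbf{admissible} if there is a holomorphic germ $\sigma$ at $\psi(x)$ such that
\[\psi\circ\Theta=\sigma\circ\psi\quad\text{near }x\text{ in }\overline{\HH}.\]
We call $\Theta$ \textbf{regular} if, moreover, $\sigma$ is conformal at $\psi(x)$.
\end{defn}

Both classes are closed under composition, and the regular germs are closed under inversion. By the Schwarz reflection principle, every conformal germ which maps $\Gamma$ into itself and preserves its two sides gives a regular germ.

The \textbf{forward translations} $w\mapsto w+n\alpha+j$, with $n\ge0$ and $j\in\Z$, are admissible at every point. Call $x\in\R$ \textbf{critical} if $\psi(x)$ is a critical point of $f$. The above translation is regular at $x$ unless one of $x,x+\alpha,\dots,x+(n-1)\alpha$ is critical.

Call $x$ \textbf{free} if at least one of the sequences $(x+n\alpha)_{n\ge0}$ and $(x-n\alpha)_{n\ge1}$ contains no critical point. A point which is not free lies between two critical points on the same orbit, so there are only finitely many such points modulo $1$. A free point can be sent into any given open interval by a translation which is regular at that point. For this, use a forward translation or the inverse of one.

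The aim of this section is to prove the following.

\begin{propo}\label{P:affine}
Every regular germ is affine.
\end{propo}

Assume, for a contradiction, that some regular germ $\Theta$ is not affine. Choose non-degenerate compact intervals $I$ and $J\subset\interior I$ such that $\Theta$ is regular on $I$, and all points of $I$ are free. By analyticity, $\Theta'$ is not constant on $J$.

\subsection{Fixed points and expansion}

\begin{lem}\label{L:fixed}
For every $\eps>0$ there is a regular germ $\Xi$ with a fixed point $p\in J$ such that $1<\Xi'(p)<1+\eps$.
\end{lem}

\begin{proof}
Choose $x_1,x_2\in\interior J$ with $1<\Theta'(x_1)/\Theta'(x_2)<1+\eps$. Let $T$ be a forward translation which sends $\Theta(x_1)$ very close to $\Theta(x_2)$. Then $\Theta^{-1}\circ T\circ\Theta$ is admissible on a small interval about $x_1$, and its derivative there lies in a compact subset of $(1,1+\eps)$. Choose a forward translation $T'$ so that
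\[\Xi=T'\circ\Theta^{-1}\circ T\circ\Theta\]
moves $x_1$ by a tiny amount compared to that interval. Then $\Xi$ has a fixed point $p\in J$, with multiplier in $(1,1+\eps)$.

Let $\sigma$ be the holomorphic germ associated with $\Xi$ at $p$. For $w\in\HH$ near $p$, the points $\psi(\Xi^{-k}(w))$ form a backward orbit of $\sigma$. This orbit converges to the fixed point $\psi(p)$ without reaching it. Therefore $\psi(p)$ is not attracting. In particular $\sigma'(\psi(p))\ne0$, and $\Xi$ is regular.
\end{proof}

\begin{lem}\label{L:expansion}
For every $x\in I$ there is a regular germ $E$ at $x$ such that $E(x)\in\interior I$ and $E'(x)>4$.
\end{lem}

\begin{proof}
Take $\Xi$ from Lemma~\ref{L:fixed}. Let $J_0$ be an open interval about its fixed point on which $\Xi$ is regular and $\Xi'\ge\mu>1$, with $J_0\cup\Xi(J_0)\subset\interior I$. Starting at $x$, alternately apply a regular translation into $J_0$ and the map $\Xi$. This is possible because all the points which occur are in $I$, and hence are free. After $k$ rounds the derivative is at least $\mu^k$.
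\end{proof}

\subsection{Transport of the Schwarzian derivative}
Let $\Sw$ denote the Schwarzian derivative. For $w\in\HH$ with $\Im w\le1/4$, define
\[s(w)=(\Im w)^2|\Sw\psi(w)|,\qquad e(w)=\Im w+(\Im w)^2|\psi'(w)|^2.\]
Since $\psi$ is univalent on the disk $B(w,\Im w)$, the Kraus--Nehari inequality gives $s(w)\le6$.

Let $E$ be a regular germ with associated conformal germ $\sigma$. The chain rule applied to $\psi\circ E=\sigma\circ\psi$ gives
\begin{equation}\label{E:chain}
(\Sw\psi\circ E)\,(E')^2-\Sw\psi=(\Sw\sigma\circ\psi)\,(\psi')^2-\Sw E=O(1+|\psi'|^2).
\end{equation}
Since $E$ is real on $\R$, we have $\Im E(w)=|E'(w)|\,\Im w\,(1+O(\Im w))$. Hence, for $w\in\HH$ near the base point of $E$,
\begin{equation}\label{E:transport}
|s(E(w))-s(w)|\le C_E\,e(w).
\end{equation}

The errors in \eqref{E:transport} are summable along any sequence which approaches $\R$ geometrically. Let
\[\delta(\eta)=\eta+\area\psi(\{0<\Im w<2\eta\}),\]
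so that $\delta(\eta)\to0$ as $\eta\to0$.

\begin{lem}\label{L:area}
If $\Im w_0\le1/4$ and $0<\Im w_{j+1}\le\frac12\Im w_j$ for all $j\ge0$, then
\[\textstyle\sum_{j\ge0}e(w_j)\le C\,\delta(\Im w_0),\]
where $C$ is a universal constant. In particular, $e(w)\to0$ uniformly as $\Im w\to0$.
\end{lem}

\begin{proof}
Let $D_j=B(w_j,\Im w_j/4)$. By the mean value inequality for $|\psi'|^2$,
\[(\Im w_j)^2|\psi'(w_j)|^2\le C\area\psi(D_j).\]
The disks $D_j$ lie in pairwise disjoint horizontal strips below the height $2\Im w_0$. So their images under $\psi$ are pairwise disjoint.
\end{proof}

\subsection{Flat blow-ups}
A \textbf{blow-up} is a locally uniform limit on $\HH$ of the functions
\[u\mapsto y_k^2\,\Sw\psi(x_k+y_ku),\]
where $y_k\to0^+$, and $x_k\in\R$ converges to a point of $J$. Because $s\le6$, every such sequence has a convergent subsequence, and the set $\mathcal B$ of all blow-ups is compact. This set is invariant under
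\[Q(u)\mapsto a^2Q(au+b),\qquad a>0,\ b\in\R.\]

\begin{lem}\label{L:flat}
The zero function belongs to $\mathcal B$.
\end{lem}

\begin{proof}
Let $\Xi$ and $p$ be as in Lemma~\ref{L:fixed}, and put $\mu=\Xi'(p)$. Let $Q$ be a blow-up with $x_k=p$ for all $k$. Evaluate \eqref{E:chain} for $\Xi$ at $p+y_ku$, and multiply by $y_k^2$. The right hand side tends to $0$ by Lemma~\ref{L:area}, and $(\Xi(p+y_ku)-p)/y_k\to\mu u$. Therefore
\[\mu^2Q(\mu u)=Q(u).\]

Now let $\mu\to1$, using Lemma~\ref{L:fixed}. A limit of the corresponding functions $Q$ is an element of $\mathcal B$ which is invariant under all dilations. So it has the form $c/u^2$. Its translates $c/(u+b)^2$ belong to $\mathcal B$, and tend to $0$ as $b\to\infty$.
\end{proof}

\begin{lem}\label{L:spread}
For every $p\in I$, $s(w)\to0$ as $w\to p$ in $\HH$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:expansion} and the compactness of $I$, there are a finite family $\mathcal E$ of maps and $r\in(0,1/4)$ with the following property. For each $x\in I$ there is $E\in\mathcal E$, regular at $x$, such that
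\begin{itemize}
\item $E(x)\in I$;
\item the branch of $E^{-1}$ sending $E(x)$ to $x$ is univalent on $B(E(x),r)$, with derivative at most $1/2$ in modulus;
\item \eqref{E:transport} holds for $E^{-1}$ on $B(E(x),r)\cap\HH$, with a constant independent of $x$.
\end{itemize}
Each of these inverse branches preserves the upper half-plane, and divides imaginary parts by at least $2$.

By Lemma~\ref{L:flat}, there are $x_k\in I$ and $y_k\to0$ whose blow-up is zero. Starting from $x_k$, apply the maps of $\mathcal E$ successively, and stop the first time that the derivative of the composition $E_k$ at $x_k$ exceeds $1/y_k$. Since $\mathcal E$ is finite, $y_kE_k'(x_k)$ is bounded above and below. The inverse branch $G_k$ of $E_k$ is univalent on $B(E_k(x_k),r)$. By the Koebe distortion theorem, after passing to a subsequence, we may assume that
\[E_k(x_k)\to x_*\in I,\qquad (G_k-x_k)/y_k\to G,\]
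where $G$ is univalent on $B(x_*,r)$, and is real and increasing on the real diameter.

Fix $w\in B(x_*,r/2)\cap\HH$. Apply \eqref{E:transport} to each of the inverse branches which make up $G_k$, and sum the errors by Lemma~\ref{L:area}. We obtain
\[s(w)\le s(G_k(w))+C\,\delta(\Im w),\]
with $C$ independent of $k$ and $w$. Now $G_k(w)=x_k+y_k(G(w)+o(1))$, with $G(w)\in\HH$. As the blow-up is zero, $s(G_k(w))\to0$. Thus
\[s(w)\le C\,\delta(\Im w)\quad\text{on }B(x_*,r/2)\cap\HH.\]

Finally, a point $p\in I$ is free, so a translation which is regular at $p$ sends it into $(x_*-r/2,x_*+r/2)$. One more application of \eqref{E:transport} completes the proof.
\end{proof}

\subsection{From flatness to analyticity}

\begin{proof}[Proof of Proposition~\ref{P:affine}]
Take the inverse of a germ given by Lemma~\ref{L:fixed}. It is regular, and fixes a point $p\in I$ with multiplier $\mu\in(0,1)$. Let $\sigma$ be the associated conformal germ, and let $\nu$ be its multiplier at $\psi(p)$.

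Precompose $\psi$ with a real-analytic linearising coordinate at $p$. This gives a univalent map $\psi_0$, defined on an upper half-disk centred at $0$, such that $\psi_0(\mu u)=\sigma(\psi_0(u))$. By Lemma~\ref{L:spread},
\begin{equation}\label{E:little}
(\Im u)^2|\Sw\psi_0(u)|\to0\quad\text{as }u\to0.
\end{equation}

We first show that $|\nu|\ne1$. Let $a_k=\psi_0(\mu^ki)$ and $\rho_k=\mu^k\psi_0'(\mu^ki)$. Then $a_k\to\psi(p)$, and $\rho_k\to0$ by Lemma~\ref{L:area}. The normalised univalent maps
\[\psi_k(u)=(\psi_0(\mu^ku)-a_k)/\rho_k\]
converge on $\HH$ along a subsequence. By \eqref{E:little}, the limit $M$ is a M\"obius map. We have $\psi_k(\mu u)=\sigma_k(\psi_k(u))$, where $\sigma_k(z)=(\sigma(a_k+\rho_kz)-a_k)/\rho_k$. Since $\sigma_k'\to\nu$ locally uniformly, it follows that
\[M(\mu u)=\nu M(u)+c\]
for some constant $c$. Hence $\nu=\mu^{\pm1}$.

Therefore $\sigma$ has a linearising coordinate $L$ at $\psi(p)$, and
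\[L(\psi_0(\mu u))=\nu L(\psi_0(u)).\]
So the function $(\Im u)^2|\Sw(L\circ\psi_0)(u)|$ is invariant under $u\mapsto\mu u$. By \eqref{E:little} and Lemma~\ref{L:area}, it tends to $0$ as $u\to0$. Hence it vanishes identically, and $L\circ\psi_0$ is a M\"obius map. Then $\psi$ extends holomorphically across an interval, contradicting Lemma~\ref{L:not-analytic}.
\end{proof}

\section{Equivalences between attractors}\label{S:equivalences}
In this section we complete the proofs of Theorems~\ref{T:attractor} and~\ref{T:siegel}. Until Section~\ref{SS:proof-A}, let $f$, $g$, $\phi$ and $x$ be as in Theorem~\ref{T:siegel}, and let $\alpha$ and $\beta$ be the rotation numbers of $f$ and $g$. Fix $x_0\in\R$ with $\psi_f(x_0)=x$. Near $x$, the map $\phi$ sends $\Delta_f$ to one of the two sides of $\partial\Delta_g$.

For small $t=m\beta+l$, with $m\ge0$ and $l\in\Z$, define
\[\sigma_t=\phi^{-1}\circ g^m\circ\phi.\]
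There is a fixed arc of $\partial\Delta_f$ about $x$ near which every $\sigma_t$ is holomorphic. On this arc, $\sigma_t$ takes values in $\partial\Delta_f$, and tends uniformly to the identity as $t\to0$. Away from finitely many points of the arc, $\sigma_t$ is conformal. It preserves the two sides of $\partial\Delta_f$ there, because $g^m$ preserves $\Delta_g$. By Proposition~\ref{P:affine}, $\sigma_t$ is affine in the coordinate $\psi_f$ near each such point.

\subsection{The equivalence is affine}

\begin{proof}[Proof of Theorem~\ref{T:siegel}-(i)]
Suppose first that $\phi$ sends $\Delta_f$ to the outside of $\Delta_g$. Let $H\subset H'$ be small concentric closed upper half-disks at $x_0$. For small $t$ there is a real affine map $L_t$ such that
\[g^m\circ\phi\circ\psi_f=\phi\circ\psi_f\circ L_t\]
near some point of $H\cap\R$. By analytic continuation, this identity holds on the convex set $H'\cap L_t^{-1}(H')$. On the real boundary of this set, $L_t$ represents $\sigma_t$, and so is uniformly close to the identity. It follows that the set contains $H$ for small $t$, and that $L_t$ tends to the identity as $t\to0$. Thus, as $t\to0$, $g^m$ tends uniformly to the identity on $\phi(\psi_f(H))$. It also does so on $\overline{\Delta_g}$. These two sets cover a neighbourhood of $\phi(x)$, which belongs to the Julia set of $g$. This is a contradiction.

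Hence $\phi$ sends $\Delta_f$ into $\Delta_g$. By reflection, a branch $\Theta$ of $\psi_g^{-1}\circ\phi\circ\psi_f$ extends to an increasing real-analytic diffeomorphism near $x_0$. In the coordinate $\psi_f$, the map $\sigma_t$ is
\[w\mapsto\Theta^{-1}(\Theta(w)+t).\]
This is affine for a dense set of small $t$, and hence for all small $t$. Differentiating at $t=0$, we see that $1/\Theta'$ is affine. So $\Theta$ is either affine or of the form $c\log|w-w_0|+c'$. Exchanging the roles of $f$ and $g$, the same is true of $\Theta^{-1}$. The inverse of a logarithm has neither form, so $\Theta(w)=\kappa w+b$.
\end{proof}

In particular, $\sigma_t$ acts in the coordinate $\psi_f$ as the translation by $t/\kappa$. The small numbers $t$ considered above generate the group $\Z+\beta\Z$.

\subsection{Commensurable rotations}

\begin{lem}\label{L:commensurable}
Assume the following.
\begin{itemize}
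\item[(a)] There is $D\ge1$ such that $D\kappa^{-1}(\Z+\beta\Z)\subset\Z+\alpha\Z$.
\item[(b)] For every neighbourhood $U$ of $x$, and every large $n$ with $n\alpha$ sufficiently close to an integer, the component of $U\cap f^{-n}(U)$ containing $x$ contains a critical point of $f^n$.
\end{itemize}
Then the conclusion of Theorem~\ref{T:siegel}-(ii) holds. Moreover, if integers $n,j,m,l$ satisfy $\kappa(n\alpha+j)=m\beta+l$, then $(\deg f)^n=(\deg g)^m$.
\end{lem}

\begin{proof}
Let $p_k/q_k$ be the convergents of $\beta$, and put $m_k=Dq_k$. By (a), we may write
\[D\kappa^{-1}(q_k\beta-p_k)=n_k\alpha+j_k\]
with integers $n_k$ and $j_k$. These numbers are non-zero and tend to $0$, so $|n_k|\to\infty$.

Let $U$ be a small disk about $x$ on which $\phi$ is conformal. If $n_k<0$ for some large $k$, then $g^{m_k}\circ\phi\circ f^{|n_k|}=\phi$ near $x$. This identity extends to the component in (b). But $\phi$ has no critical point there, which contradicts (b). Therefore $n_k>0$ for all large $k$.

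Fix $z_0\in\Delta_f$ close to $x$. For large $k$ we have $\phi\circ f^{n_k}=g^{m_k}\circ\phi$ near $z_0$, and $f^{n_k}$ tends to the identity on $\Delta_f$. Since $\phi$ is defined at the Julia point $x$, Proposition~\ref{P:algebraic} shows that $S_\phi$ is the sphere. Then \eqref{E:lift} provides the rational maps $h$, $A$ and $B$. Comparing degrees gives
\[(\deg f)^{n_k}=(\deg g)^{m_k}.\]

The integer solutions of $\kappa(n\alpha+j)=m\beta+l$ form a group of rank two, in which the solutions coming from two consecutive convergents are independent. So $(\deg f)^n=(\deg g)^m$ for all solutions. For the solution with $(m,l)=(0,D)$, this gives $n=0$ and $\kappa j=D$. Thus $\kappa$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:siegel}-(ii)]
We verify the hypotheses of Lemma~\ref{L:commensurable}. The backward orbit of a critical point in $\partial\Delta_f$ is dense in $\partial\Delta_f$. This gives (b).

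Let $\mathcal C$ be the image in $\R/(\Z+\alpha\Z)$ of the set of critical $w\in\R$. It is finite and non-empty. Fix a small $t$ as above, and an open interval $I$ such that $\sigma_t$ is conformal at each point of $\psi_f(I)$. Given a class in $\mathcal C$, choose $w\in I$ in that class, and $n\ge1$, such that $w+n\alpha\in I+\Z$ and $f^n$ is ramified at $\psi_f(w)$. The identity
\[\sigma_t\circ f^n=f^n\circ\sigma_t\]
holds in $\Delta_f$ near $\psi_f(w)$, and hence on a full neighbourhood of that point. So $f^n$ is ramified at $\psi_f(w+t/\kappa)$, and the class of $w+t/\kappa$ belongs to $\mathcal C$.

Thus translation by $t/\kappa$ permutes $\mathcal C$. Summing over $\mathcal C$, we obtain $|\mathcal C|\,t/\kappa\in\Z+\alpha\Z$. This gives (a) with $D=|\mathcal C|$.
\end{proof}

\subsection{Proof of the main theorem}\label{SS:proof-A}

\begin{proof}[Proof of Theorem~\ref{T:attractor}]
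The type of an attractor and its base can be recognised locally.
\begin{itemize}
\item The base of a Cantor bouquet is the only point, in any of the three types, from which infinitely many otherwise disjoint arcs issue.
\item Away from such points, the base of a hairy Jordan curve is the closure of the set of points from which three such arcs issue. There are no such points in the other two types.
\item Only a Jordan curve is locally an arc at some point.
\end{itemize}
So $\Lambda_\alpha$ and $\Lambda_\beta$ have the same type, and $\phi$ sends the base into the base. If they are Cantor bouquets, the result follows from Theorem~\ref{T:cremer}.

Otherwise, we are in the setting of Theorem~\ref{T:siegel}, with $f=P_\alpha$ and $g=P_\beta$. Let $\kappa$ and $b$ be given by its part (i). For small $t$ as above, consider the rotation
\[\psi_f(w)\mapsto\psi_f(w+t/\kappa)\]
of $\Delta_f$. It commutes with $f$, and $\sigma_t$ continues it analytically to $x$. By Theorem~\ref{T:conjugacy} it is algebraic, and by Proposition~\ref{P:symmetries} it is an iterate of $f$. Hence $t/\kappa\in\Z+\alpha\Z$. Using also the symmetric statement, we obtain
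\begin{equation}\label{E:lattices}
\kappa(\Z+\alpha\Z)=\Z+\beta\Z.
\end{equation}
In particular, hypothesis (a) of Lemma~\ref{L:commensurable} holds.

If $\Lambda_\alpha$ is a Jordan curve, it contains the critical point, and (b) holds as before. Now let $\Lambda_\alpha$ be a hairy Jordan curve, and let $U$ be a disk about $x$. The length function $R$ of the model is upper semi-continuous, and vanishes on a dense set. So, arbitrarily close to $x$, there is an open arc $\gamma\subset\partial\Delta_f$ such that all the hairs attached to $\gamma$ lie in $U$. The homeomorphism $f$ of $\Lambda_\alpha$ permutes the hairs, and rotates their attaching points. Therefore, for some $j\ge0$, a point of $\gamma$ or of a hair attached to $\gamma$ is sent by $f^j$ to the critical point. Join this point to $x$ along its hair and along $\partial\Delta_f$. If $n>j$ and $n\alpha$ is close enough to an integer, then $f^n$ sends that hair to another hair attached to $\gamma$. So the whole path lies in $U\cap f^{-n}(U)$. This proves (b).

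By Lemma~\ref{L:commensurable}, $\kappa(n\alpha+j)=m\beta+l$ implies $n=m$. Together with \eqref{E:lattices}, this gives $\kappa\Z=\Z$, so that $\kappa=1$, and then $\alpha-\beta\in\Z$. Thus $f=g$, and we may take $\psi_f=\psi_g$. The map $\phi$ then extends the rotation $\psi_f(w)\mapsto\psi_f(w+b)$ of $\Delta_f$ across $x$. By Theorem~\ref{T:conjugacy} and Proposition~\ref{P:symmetries}, this rotation is $f^j$ for some $j\in\Z$. Hence $\phi$ is an iterate of $P_\alpha$, or a local inverse of one.
\end{proof}

\end{document}
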